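\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cl}{{\rm cl}}
\newcommand{\scl}{{\rm scl}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Commutator length of powers in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every element $g$ of the commutator subgroup of a free group, the sequence $\cl(g^n)-n\cdot\scl(g)$ is eventually periodic. The same holds in every graph of virtually abelian groups with finite edge groups, in particular in finitely generated virtually free groups and in free products of abelian groups. We deduce this from a semilinearity theorem for the commutator length of walks in a finite labeled graph, which also shows that commutator length is piecewise affine in any number of independent exponents. Finally we show that periodicity can fail if a free factor is nilpotent.
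\end{abstract}
\maketitle

\section{Introduction}
For an element $g$ of a group $G$, write $\cl(g)$ for the least number of commutators $[a,b]=aba^{-1}b^{-1}$ with product $g$. Thus $\cl(1)=0$, and $\cl(g)=\infty$ if $g\notin[G,G]$. For $g\in[G,G]$ the sequence $\cl(g^n)$ is subadditive, and its growth rate $\scl(g)=\lim\cl(g^n)/n$ is the \emph{stable commutator length}.

The basic example in which the whole sequence is known is due to Culler \cite{Culler}. In the free group on $a$ and $b$ we have
$$\cl([a,b]^n)=\lfloor n/2\rfloor+1\qquad(n\ge1).$$
This formula has two features:
\begin{enumerate}
\item the leading term is linear in $n$ with rational slope;
\item the remainder is periodic in $n$.
\end{enumerate}
The first is shared by all elements of the commutator subgroup of a free group. The problem considered here is whether the second is shared too, at least for large $n$.

\subsection{Main results}
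Calegari proved that scl is rational in free and virtually free groups \cite{CalFree} and in free products of abelian groups \cite{CalSails}. Chen \cite{Chen} extended this to all free products in whose factors scl vanishes. In a free group, Calegari's extremal surfaces and their cyclic covers show that $\cl(g^n)-n\cdot\scl(g)$ is bounded, but they do not determine it.

The unstable invariant is known to be much less regular. It is NP-hard to compute in free groups \cite{Heuer}, and Bartholdi--Ivanov--Fialkovski \cite{BIF} found a word with $\cl(g^2)<\cl(g)$. The exact results of Duncan--Howie \cite{DH}, Bereznyuk--Klyachko \cite{BK} and Bereznyuk \cite{Ber} concern the smallest value of $\cl(g^n)$ as $g$ varies. To our knowledge the eventual behavior of the sequence for a general fixed $g$ has remained undetermined, even in the free group of rank two.

Let $\mathcal G$ be the class of fundamental groups of graphs of groups with virtually abelian vertex groups and finite edge groups. It contains all free groups, all finitely generated virtually free groups, and all free products of virtually abelian groups.

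\begin{theoremx}[Periodicity]\label{periodic}
Let $G\in\mathcal G$ and $g\in[G,G]$. There is an integer $P\ge1$ such that
$$\cl(g^{n+P})=\cl(g^n)+P\cdot\scl(g)$$
for all sufficiently large $n$. In particular $\sum_n\cl(g^n)t^n$ is a rational function.
\end{theoremx}

The hypothesis on the vertex groups cannot be relaxed to the vanishing of scl. In Section \ref{nilp} we show that the conclusion fails in $H*\Z$ for a finitely generated $2$-step nilpotent group $H$.

Theorem \ref{periodic} is a consequence of a result on arbitrary finite automata. Let $\Delta$ be a finite directed graph whose edges are labeled by elements of $G$, with a chosen initial vertex and a chosen final vertex. For a walk $\omega$ from the former to the latter, let $g(\omega)$ be the product of its labels, and let $\#\omega\in\N^{E(\Delta)}$ count how often it uses each edge.

\begin{theoremx}[Semilinearity]\label{semilinear}
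If $G\in\mathcal G$, then the set
$$Y=\{(\#\omega,h)\mid \cl(g(\omega))\le h\}\subset\N^{E(\Delta)}\times\N$$
is semilinear.
\end{theoremx}

For finitely generated $G$, the slice $h=0$ is contained in work of Lohrey--Steinberg \cite{LS}. Quadratic equations of a fixed genus with unknown exponents were studied by Duncan \cite{Duncan}. Jaspars \cite{Jaspars} used formal languages to prove rationality of the stable conjugation-invariant word norm in free groups, a problem in which only planar diagrams occur. In Theorem \ref{semilinear} the genus is one of the variables.

\begin{theoremx}[Several Exponents]\label{several}
Let $G\in\mathcal G$ and $f_0,\dots,f_k,g_1,\dots,g_k\in G$. Then $\N^k$ is a finite union of semilinear sets, on each of which the function
$$(n_1,\dots,n_k)\mapsto\cl(f_0g_1^{n_1}f_1\cdots g_k^{n_k}f_k)$$
is either identically infinite or affine with rational coefficients.
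\end{theoremx}

Our method comes from Chen \cite{Chen}, who builds on \cite{CalSails}. A surface is cut into pieces lying over the vertex groups, and the pieces are recorded by an integer vector. The set of vectors that come from disks is too complicated to describe. Chen's observation is that no description is needed, since finitely many elements of an arbitrary set of lattice points in a cone dominate the rest from below. These vectors do not record the number of boundary components. That is harmless for scl, but cl requires connected boundary. We therefore apply the same finiteness principle a second time, to the set of vectors of surfaces with connected boundary. What makes this useful is a pumping statement (Proposition \ref{pump}): such a surface can absorb additional pieces at no extra cost in Euler characteristic, while its boundary stays connected.

The moves used for pumping have precedents in topological graph theory. Xuong \cite{Xuong} adds edges in pairs to preserve a single face, and Chapuy \cite{Chapuy} merges three vertices of a one-face map.

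\subsection{Contents of paper}
Section \ref{background} collects the facts we quote. In Section \ref{encoding} we cut surfaces into pieces and describe their gluing by permutations. Section \ref{pumping} introduces the vectors, proves the pumping statement, and deduces Theorem \ref{semilinear}. Theorems \ref{periodic} and \ref{several} are proved in Section \ref{applications}, and Section \ref{nilp} contains the nilpotent example.

\section{Background}\label{background}
Throughout, $\N=\{0,1,2,\dots\}$, and vectors are compared coordinatewise.

\begin{definition}
A subset of $\N^k$ is \emph{linear} if it has the form $b+\N p_1+\dots+\N p_r$. The $p_i$ are its \emph{periods}. A \emph{semilinear} set is a finite union of linear sets.
\end{definition}

Images of semilinear sets under linear maps with non-negative integer coefficients are semilinear. By a theorem of Ginsburg--Spanier \cite{GS}, so are intersections and complements. The next lemma is Dickson's; it is the orthant case of \cite[Lemma 4.7]{Chen}.

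\begin{lemma}\label{dickson}
Every set $D\subset\N^k$ has a finite subset $D'$ with $D\subset D'+\N^k$.
\end{lemma}

In particular, the solutions in $\N^k$ of a homogeneous rational linear system form a finitely generated monoid, since the minimal nonzero solutions generate it.

We compose permutations from right to left. The following is checked by writing out the cycles.

\begin{lemma}\label{perm}
Let $\varphi$ be a permutation of a finite set.
\begin{enumerate}
\item If $\rho$ is a transposition or a $3$-cycle whose points lie in pairwise distinct cycles of $\varphi$, then these cycles are merged into one in $\rho\varphi$.
\item If $\rho$ is a transposition of two points of one cycle of $\varphi$, then this cycle is split into two in $\rho\varphi$.
\item If $s,s',s''$ lie in this cyclic order on one cycle of $\varphi$, then $(s\,s'\,s'')\varphi$ has the same orbits as $\varphi$.
\end{enumerate}
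In each case the other cycles are unchanged.
\end{lemma}

Finally, let $X$ be a connected space and let $\ell_1,\dots,\ell_k\in\pi_1X$. The compact connected oriented surface of genus $j$ with $k$ boundary components maps to $X$ with boundary freely homotopic to $\ell_1,\dots,\ell_k$ if and only if
\begin{equation}\label{relation}
[\xi_1,\eta_1]\cdots[\xi_j,\eta_j]\cdot t_1\ell_1t_1^{-1}\cdots t_k\ell_kt_k^{-1}=1
\end{equation}
has a solution $\xi_i,\eta_i,t_i\in\pi_1X$. In particular $\cl(g)$ is the least genus of a connected surface whose only boundary component represents $g$; see \cite{Culler}.

\section{Encoding Surfaces as Diagrams}\label{encoding}
In this section we adapt the decomposition of \cite[Section 3]{Chen}. Fix $G\in\mathcal G$ and $\Delta$ as in Theorem \ref{semilinear}.

Write $A_v$ for the vertex groups. For an oriented edge $e$ of the graph of groups, let $\bar e\ne e$ be its reverse, $C_e=C_{\bar e}$ its finite group, and $\iota_e$ the inclusion of $C_e$ in the group at the origin of $e$. Attach a new vertex $*$ with trivial group by an edge with trivial group, and use $*$ as the base point.

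Let $K$ be a corresponding graph of spaces, with base point preserving attaching maps. We call the middle level of an edge cylinder a \emph{wall}. Cutting $K$ along the walls leaves spaces $K_v$ with $\pi_1K_v=A_v$. For each $e$ and each $c\in C_e$ fix a based loop in the wall representing $c$, in such a way that the loop for $(\bar e,c^{-1})$ is the reverse of the loop for $(e,c)$.

Add to $\Delta$ an edge $\delta_0$ with label $1$, running from the final vertex to the initial vertex. Write the label of each edge $\delta$, including $\delta_0$, as a loop
$$e_1a_1e_2\cdots a_{l-1}e_l\qquad(l\ge2)$$
in the graph of groups based at $*$. No reducedness is required. Define a finite directed graph $\Lambda$ as follows. Its vertices, called \emph{positions}, are the pairs $p=(\delta,i)$ with $1\le i\le l$, and we put $e(p)=e_i$. Its edges are called \emph{letters}. There is a letter $(\delta,i)\to(\delta,i+1)$ with label $a_i$. Whenever $\delta'$ starts where $\delta$ ends, there is also a letter $(\delta,l)\to(\delta',1)$ with label $1\in A_*$. The letter $(\delta_0,1)\to(\delta_0,2)$ is called \emph{marked}.

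The walks $\omega$ of Theorem \ref{semilinear} correspond to the closed walks in $\Lambda$ that use the marked letter exactly once. Such a closed walk gives a loop in $K$ which represents the conjugacy class of $g(\omega)$ and crosses a wall, at its base point, once for each position visited.

\begin{definition}
A \emph{type} is a tuple $\tau=(p,p',c,\epsilon)$, where $p,p'$ are positions with $e(p')=\overline{e(p)}$, where $c\in C_{e(p)}$, and where $\epsilon\in\{+,-\}$ is a \emph{sign}. It lies over the origin of $e(p)$. Its \emph{opposite} is $\bar\tau=(p',p,c^{-1},-\epsilon)$.

The \emph{turn graph} $\Theta_v$ has the types over $v$ as vertices. For any two of them, $\tau_i=(p_i,p_i',c_i,\epsilon_i)$ with $i=1,2$, and any letter from $p_1'$ to $p_2$ with label $a$, it has an edge $\tau_1\to\tau_2$ with label $\iota_{e(p_1)}(c_1)\,a\in A_v$. Let $\Theta$ be the finite graph $\bigsqcup_v\Theta_v$.
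\end{definition}

A nonempty closed walk in $\Theta_v$ is called a \emph{polygon}, and its visits to vertices are its \emph{sides}. A polygon describes a loop in $K_v$. The loop runs along the fixed loop for $c$ at a side of type $(p,p',c,\epsilon)$, and along a letter between two consecutive sides.

\begin{definition}
A \emph{diagram} is a finite collection of polygons with an involution $\alpha$ of the set of sides, taking sides of type $\tau$ to sides of type $\bar\tau$. The orbits of $\alpha$ are \emph{arcs}. Let $\sigma$ send each side to the next side of its polygon. The cycles of $\varphi=\alpha\sigma$ are \emph{faces}.
\end{definition}

The letter that follows a side $s$ ends where the letter that follows $\varphi(s)$ begins. Hence each face spells a closed walk in $\Lambda$. We regard a diagram as a ribbon graph whose vertices are the polygons and whose edges are the arcs. It is connected exactly when $\langle\alpha,\varphi\rangle$ is transitive, and it has one face if it is a tree.

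\begin{definition}
A \emph{piece} is a compact connected oriented surface with nonempty boundary, mapped to some $K_v$, such that each boundary component is either a polygon or an essential loop in a wall. Components of the second sort are called \emph{smooth}. A \emph{normal surface} is obtained from finitely many pieces by gluing their sides according to a diagram and gluing their smooth components in pairs, compatibly with the maps and the orientations.

A normal surface is \emph{admissible} if it is connected, its diagram has one face, this face uses the marked letter exactly once, and every polygon not containing the marked letter has a side of sign $+$.
\end{definition}

A normal surface $S$ maps to $K$, its boundary components are the faces of its diagram, and
\begin{equation}\label{euler}
-\chi(S)=\#\{\text{arcs}\}-\sum_{\text{pieces }Q}\chi(Q).
\end{equation}
Since edge groups inject in vertex groups, a piece with $\chi>0$ is a disk bounded by a polygon.

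\begin{lemma}\label{normal}
If $\cl(g(\omega))\le h$, then $\omega$ is the boundary of an admissible normal surface of genus at most $h$.
\end{lemma}
\begin{proof}
Take a connected surface of genus at most $h$ in $K$ bounded by the loop of $\omega$, and make it transverse to the walls. The preimage of the walls consists of proper arcs and circles. If a circle is null-homotopic in its wall, cut along it, cap off both sides by disks pushed off the wall, and discard any closed component. This reduces the number of circles without increasing the genus. So we may assume that all circles are essential in their walls. Each arc maps to a based loop in a wall, which we homotope to the fixed representative. Cutting along the arcs and circles gives pieces, and it remains only to choose signs.

Since the boundary is connected, so is the graph of polygons and arcs. Choose a spanning tree, rooted at the polygon containing the marked letter. In every other polygon, give the sign $+$ to the side that leads towards the root, and give the sign $-$ to its partner. On each remaining arc choose opposite signs arbitrarily.
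\end{proof}

\section{Pumping}\label{pumping}
For each $v$ fix an abelian normal subgroup $A^0_v$ of finite index in $A_v$. We drop the subscript when $v$ is understood.

\subsection{Disk Vectors}
Let $A^0\le B\le A$. The finite graph $\Theta_v(B)$ has vertices $(\tau,Bq)$, where $\tau$ is a type over $v$ and $Bq\in B\backslash A$. It has an edge $(\tau,Bq)\to(\tau',Bqa)$ for each edge $\tau\to\tau'$ of $\Theta_v$ with label $a$. Choose coset representatives $\hat q$, and assign to this edge the class of $\hat q\,a\,(\widehat{qa})^{-1}$ in $H_1(B;\Z)$. This defines a homomorphism $y\mapsto[y]$ on the integer circulations of $\Theta_v(B)$. For a closed walk starting at $(\tau,Bq)$ with label $r$, its value is the class of $qrq^{-1}\in B$.

Let $Q$ be a piece over $v$ having at least one polygon. Choose a starting side on each polygon, let $\ell_1,\dots,\ell_k$ be the labels of all the boundary components, and choose a solution of (\ref{relation}) in $A$. We regard these choices as part of $Q$. Let $B$ be the subgroup generated by $A^0$ and all the elements $\xi_i$, $\eta_i$, $t_i\ell_it_i^{-1}$.

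The polygon with label $\ell_i$ lifts to a closed walk in $\Theta_v(B)$ starting over the coset $Bt_i$. We call the coset thereby attached to a side its \emph{level}. Let $y(Q)$ be the circulation that counts the edges of all these lifts. Smooth components have labels of finite order, so (\ref{relation}) shows that $[y(Q)]$ is a torsion class.

\begin{definition}
The \emph{kind} of $Q$ is $\kappa=(v,B,\Sigma)$, where $\Sigma$ is the support of $y(Q)$. Let $V_\kappa$ be the monoid of non-negative integer circulations $y$ supported in $\Sigma$ such that $[y]$ is torsion. Let $\mathcal D_\kappa\subset V_\kappa$ be the set of vectors $y(Q)$ of disk pieces of kind $\kappa$.
\end{definition}

There are finitely many kinds, and each $V_\kappa$ is the set of non-negative integer solutions of a homogeneous rational linear system. By Lemma \ref{dickson} there is a finite set $\mathcal D'_\kappa\subset\mathcal D_\kappa$ with $\mathcal D_\kappa\subset\mathcal D'_\kappa+V_\kappa$. For each $d\in\mathcal D'_\kappa$ fix a disk piece $Q_d$ of kind $\kappa$ with $y(Q_d)=d$.

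We will use vectors $z=(x,y,w)$, with one coordinate $x_d\in\N$ for each $d\in\bigsqcup_\kappa\mathcal D'_\kappa$, one vector $y_\kappa\in V_\kappa$ for each kind, and one more coordinate $w\in\N$. Projecting $\sum x_dd+\sum y_\kappa$ to $\Theta$ gives linear functions of $z$ that count the sides of each type and the occurrences of each letter. Let $E(z)$ be half the total number of sides. Let $\#z\in\N^{E(\Delta)}$ count the letters $(\delta,1)\to(\delta,2)$ for $\delta\ne\delta_0$. Put
$$h(z)=\tfrac12\Bigl(1+E(z)-\sum_dx_d+w\Bigr),\qquad \pi(z)=(\#z,h(z)).$$

Let $S$ be admissible with boundary $\omega$ and genus at most $h$. We define a \emph{record} $z$ of $(S,h)$ as follows. For each disk piece $Q$, of kind $\kappa$, write $y(Q)=d+y'$ with $d\in\mathcal D'_\kappa$ and $y'\in V_\kappa$; then add $1$ to $x_d$ and add $y'$ to $y_\kappa$. For each other piece $Q$ having a polygon, add $y(Q)$ to the corresponding $y_\kappa$. Finally choose $w$ so that $h(z)=h$. By (\ref{euler}),
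$$2h-1\ge-\chi(S)\ge E(z)-\sum_d x_d,$$
so $w\ge0$. We have $\pi(z)=(\#\omega,h)$. By Lemma \ref{normal}, \emph{the set $Y$ is the image under $\pi$ of the set of all records.}

\subsection{Rings}
Next we explain how to lengthen the polygons of a piece without changing its topology. A \emph{ring} is a closed walk in some $\Theta_v(B)$, with a chosen starting vertex $(\tau,Bq)$, whose label $r$ lies in $A^0$. Its \emph{charge} is the class of $qrq^{-1}$ in $A^0/[A^0,B]$. This does not depend on the representative $q$.

\begin{lemma}\label{insert}
Let $Q$ be a piece of kind $(v,B,\Sigma)$. Insert finitely many rings of $\Theta_v(B)$ in its polygons, each one just before a side whose type and level agree with the starting vertex of the ring. If the charges add up to zero, then there is a piece homeomorphic to $Q$ with the new polygons and the same smooth components.
\end{lemma}
\begin{proof}
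Suppose a ring with label $r$ is inserted after an initial segment of $\ell_i$ with label $q$. Then $t_i\ell_it_i^{-1}$ is multiplied on the left by $(t_iq)r(t_iq)^{-1}$. This is an element of $A^0$ representing the charge, so all other levels are unchanged. After all the insertions, write the left side of (\ref{relation}) as $F_1\cdots F_n$, where each $F_i$ is a commutator or a conjugate of a boundary label. All $F_i$ lie in $B$ and the total charge is zero, so this product lies in $[A^0,B]$. We correct it by multiplying the $\xi_i,\eta_i,t_i$ by elements of $A^0$.

Write $A^0$ additively, with $A$ acting by conjugation. For $a,a'\in A^0$ we have
\begin{align*}
(at)\ell(at)^{-1}&=\bigl((1-t\ell t^{-1})a\bigr)\cdot t\ell t^{-1},\\
[a\xi,a'\eta]&=\bigl((1-\xi\eta\xi^{-1})a+(1-[\xi,\eta]\xi^{-1})\xi a'\bigr)\cdot[\xi,\eta].
\end{align*}
The elements $\xi\eta\xi^{-1}$ and $[\xi,\eta]\xi^{-1}$ generate $\langle\xi,\eta\rangle$. Moreover $[A^0,\langle b_1,\dots,b_r\rangle]=\sum_i(1-b_i)A^0$ for any $b_i\in A$. Hence we can multiply $F_i$ on the left by an arbitrary element of $I_i=[A^0,B_i]$, where $B_i$ is $\langle\xi,\eta\rangle$ if $F_i$ is the factor $[\xi,\eta]$, and is $\langle t\ell t^{-1}\rangle$ if $F_i$ is the factor $t\ell t^{-1}$.

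The total product can therefore be changed by any element of $\sum_iR_iI_i$, where $R_i=F_1\cdots F_{i-1}$. Since $(R_i-1)A^0\subset I_1+\dots+I_{i-1}$, induction gives $\sum_iR_iI_i=\sum_iI_i=[A^0,B]$. So (\ref{relation}) has a solution for the new labels.
\end{proof}

Fix an integer $m\ge1$ with the following two properties. It is divisible by $[A_v:A^0_v]$ whenever $\Theta_v$ is nonempty. And for every kind, it annihilates the torsion of the finitely generated subgroup of $H_1(B;\Z)$ formed by the classes $[y]$.

\begin{lemma}\label{rings}
If $y\in V_\kappa$, then $my$ counts the edges of a finite collection of rings whose total charge is annihilated by $m$.
\end{lemma}
\begin{proof}
Decompose $y$ into closed walks and take their $m$-th powers. These are rings. Let $a\in A^0$ represent their total charge. The image of $a$ in $H_1(B;\Z)$ is $m[y]=0$, so $a$ is killed by the transfer $B\to A^0$. The transfer sends $a$ to the sum of its conjugates under $B/A^0$, which is congruent to $[B:A^0]\,a$ modulo $[A^0,B]$. Finally $[B:A^0]$ divides $m$.
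\end{proof}

\subsection{Key Observation}
We now control the number of faces. In a diagram, let $\rho$ be a transposition or a $3$-cycle of sides that all have the same type, and put $\bar\rho=\alpha\rho\alpha$. The sides moved by $\bar\rho$ have the opposite type, so $\rho$ and $\bar\rho$ are disjoint. There are two ways to make a new diagram.
\begin{itemize}
\item A \emph{switch} replaces $\alpha$ by $\rho\alpha\rho^{-1}$. It keeps the polygons, and replaces $\varphi$ by $\rho\bar\rho^{-1}\varphi=\bar\rho^{-1}\rho\varphi$.
\item A \emph{splice} replaces $\sigma$ by $\rho\sigma$, and hence $\varphi$ by $\bar\rho\varphi$. Suppose $\rho$ is either $3$-cycle on sides $s,s',s''$ of three different polygons. Then the splice inserts the polygons of $s'$ and $s''$, read from these sides, just before $s$.
\end{itemize}

\begin{lemma}\label{absorb}
Let $\Gamma$ be a diagram with one face. Let $U$ be a connected diagram that is not a tree, and suppose that every type occurring in $U$ occurs in $\Gamma$. Then the disjoint union of $\Gamma$ and four copies of $U$ can be changed by switches into a diagram with one face.
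\end{lemma}
\begin{proof}
If $U$ has one face, choose an arc that does not separate it, and switch the two copies of this arc in $U\sqcup U$. The result is connected, and it has two faces by Lemma \ref{perm}(1) and (2). So it suffices to absorb two copies $U',U''$ of a connected diagram $U$ with at least two faces. Write $s',s''$ for the copies of a side $s$ of $U$.

Call the face containing the sides of $\Gamma$ the \emph{main face}. We will enlarge a set $\mathcal F$ of faces of $U$, maintaining three conditions.
\begin{enumerate}
\item The main face consists of the sides of $\Gamma$ and of both copies of the faces in $\mathcal F$. The copies of the other faces of $U$ are still faces.
\item Every arc with a side outside the main face is an original arc of $U'$ or $U''$.
\item Every side of $\Gamma$ is paired with a side in the main face.
\end{enumerate}

Since $U$ is connected, it has a side $s$ such that $s$ and $\alpha(s)$ lie in different faces. Take a side $s_0$ of $\Gamma$ of the same type as $s$, and switch by $(s_0\,s')$. By Lemma \ref{perm}(1), applied twice, the faces of $s'$ and $\alpha(s)'$ are merged with the main face. Then switch by $(s_0\,s'')$, with the same effect on $U''$. The three conditions now hold, with $\mathcal F$ consisting of the faces of $s$ and $\alpha(s)$.

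Suppose $\mathcal F$ does not yet contain all faces. By connectedness, $U$ has a side $s$ in a face of $\mathcal F$ whose partner $\alpha(s)$ lies in a face outside $\mathcal F$. Take a side $s_0$ of $\Gamma$ of the same type. The sides $s_0,s',s''$ lie in the main face. By Lemma \ref{perm}(3), one of the two $3$-cycles $\rho$ on them is such that $\rho\varphi$ has the same orbits as $\varphi$. By the three conditions, the points of $\bar\rho$ lie in three different orbits, namely the main face and the two copies of the face of $\alpha(s)$. Thus the switch by $\rho$ merges these three faces. All six sides involved end up in the main face, so the conditions hold with one more face in $\mathcal F$.
\end{proof}

\begin{definition}
Let $z$ be a record. A \emph{pump} for $z$ is a vector $u=(x,y,w)$ of the form described above, such that every coordinate vanishing in $z$ vanishes in $u$, the marked letter has count zero, and each type has the same count as its opposite.
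\end{definition}

\begin{prop}\label{pump}
Let $N=4m^2$. If $z$ is a record and $u$ is a pump for $z$, then $\pi(z+Nu)\in Y$.
\end{prop}
\begin{proof}
Let $z$ be a record of $(S,h)$, let $\Gamma$ be the diagram of $S$, and write $u=(x,y,w)$. Take $mx_d$ copies of the polygon of $Q_d$ for each $d$, and call these the \emph{disk polygons}. Take also the rings given by Lemma \ref{rings} for each $y_\kappa$, regarded as polygons. Opposite types occur equally often among all these sides, so we can pair them to obtain a diagram $U$.

If $y_\kappa\ne0$, or if $x_d\ne0$ for some $d\in\mathcal D'_\kappa$, then the same is true of $z$, so $S$ has a piece of kind $\kappa$. The kind determines the support. Hence every type in $U$ occurs in $\Gamma$. For each $\kappa$ with $y_\kappa\neq0$, fix a piece $Q_\kappa$ of $S$ of kind $\kappa$. For each ring coming from $y_\kappa$, fix a side of $Q_\kappa$ whose type and level agree with the starting vertex of the ring, and call it the \emph{host} of the ring.

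We claim that every component of $U$ that is a tree contains a ring. If $x_d\ne0$, then $S$ has a disk piece of the same kind as $Q_d$. Neither disk contains the marked letter, because $u$ does not. By admissibility the disk in $S$ has a side of sign $+$, and so $Q_d$ has one too. Thus every disk polygon has a side of sign $+$. But a tree has more polygons than arcs, and each arc has just one side of sign $+$. This proves the claim.

We now combine $\Gamma$ with $4m$ copies of $U$ in three steps. First, for each component of $U$ that is not a tree, absorb its copies four at a time by Lemma \ref{absorb}. The diagram containing $\Gamma$ still has one face.

Second, for each component that is a tree, choose one of its rings and treat the copies of the tree two at a time. Splice by a $3$-cycle $\rho$ on the host of the ring and the starting sides of its two copies. The points of $\bar\rho$ lie in three different faces, so these faces are merged. At the end of this step the whole diagram has one face.

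Third, insert the remaining rings, again two copies at a time, by splicing at their hosts. The points of $\bar\rho$ now lie in a single face. By Lemma \ref{perm}(3), one of the two choices of $\rho$ keeps it a single face.

The final diagram has one face. Its polygons are $Nx_d$ copies of the polygon of $Q_d$ for each $d$, together with the polygons of $S$ with rings inserted. The total charge inserted in $Q_\kappa$ is $4m$ times a class annihilated by $m$, so it is zero. By Lemma \ref{insert} we can replace $Q_\kappa$ by a homeomorphic piece with the new polygons. Fill the disk polygons by copies of the $Q_d$, glue the sides according to the final diagram, and glue the smooth components as in $S$. This gives a normal surface $S'$ with connected boundary.

The surface $S'$ is connected. Indeed, every piece with a polygon meets $\partial S'$, and every other piece is joined to such a piece through smooth components, as it was in $S$. The boundary of $S'$ uses the marked letter once, so it is a walk $\omega'$, and $\#\omega'=\#(z+Nu)$. By (\ref{euler}),
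$$-\chi(S')=-\chi(S)+N\Bigl(E(u)-\sum_dx_d\Bigr)\le 2h(z+Nu)-1.$$
The number $h(z+Nu)$ is an integer, since $N$ is even. Hence $\cl(g(\omega'))\le h(z+Nu)$.
\end{proof}

\subsection{Semilinearity Theorem}
\begin{proof}[Proof of Theorem \ref{semilinear}]
Divide the set of all records into finitely many classes according to their support and their residue modulo $N$. Apply Lemma \ref{dickson} to each class. We obtain a finite set $Z$ of records such that for every record $z$ there is $z'\in Z$ with the same support, with $z\ge z'$ and $z\equiv z'\pmod N$.

The vector $u=(z-z')/N$ is then a pump for $z'$. Indeed, it is a non-negative integer vector supported in the support of $z'$. It satisfies the homogeneous linear conditions on the $y_\kappa$ and on opposite types, because $z$ and $z'$ do. The marked letter has count one in both $z$ and $z'$, hence count zero in $u$.

Let $M(z')$ be the monoid of pumps for $z'$. We have shown that $Y$ is contained in the right side of
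$$Y=\bigcup_{z'\in Z}\pi\bigl(z'+N\cdot M(z')\bigr),$$
and Proposition \ref{pump} gives the other inclusion. Each $M(z')$ consists of the non-negative integer solutions of a homogeneous rational linear system, so it is finitely generated. As $\pi$ is affine, each set in the union is linear.
\end{proof}

\begin{remark}
We know nothing about the set of records beyond Proposition \ref{pump}, and the proof gives no bound for the set $Z$. In particular we do not obtain an algorithm for the value of $n$ at which periodicity begins in Theorem \ref{periodic}.
\end{remark}

\section{Applications: Formulas for Commutator Length}\label{applications}
We prove Theorem \ref{periodic} in a form that allows products of several elements.

\begin{prop}\label{joint}
Let $G\in\mathcal G$, let $R\subset[G,G]$ be finite and nonempty, and put
$$\mu(n)=\min\{\cl(r_1\cdots r_n)\mid r_1,\dots,r_n\in R\}.$$
Then $\lambda=\lim\mu(n)/n$ is rational, and $\mu(n)-\lambda n$ is eventually periodic.
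\end{prop}
\begin{proof}
The function $\mu$ is subadditive, so $\lambda$ exists and $\mu(n)\ge\lambda n$. Apply Theorem \ref{semilinear} to the graph with one vertex and one loop for each element of $R$, and add up the edge counts. We find that $\{(n,h)\mid h\ge\mu(n)\}$ is a finite union of linear sets. Each of their periods $(p,q)$ satisfies $q\ge\lambda p$.

Call one of these linear sets \emph{sharp} if it has a period with $p>0$ and $q=\lambda p$. On a set that is not sharp we have $h\ge(\lambda+\varepsilon)n-C$, for some $\varepsilon>0$ and some $C$. So for large $n$ the point $(n,\mu(n))$ lies in a sharp set. In particular $\lambda$ is rational.

Choose such a period in each sharp set, and let $P$ be a common multiple of their first coordinates. Then $\lambda P\in\N$, and $\mu(n+P)\le\mu(n)+\lambda P$ for large $n$. Thus $\mu(n)-\lambda n$ takes values in $\frac1P\N$ and is eventually non-increasing on each residue class modulo $P$. It is therefore eventually constant on each class.
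\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Take $R=\{g\}$ in Proposition \ref{joint}.
\end{proof}

Since $P\cdot\scl(g)$ is an integer, the period is a multiple of the denominator of $\scl(g)$. The theorem also restricts how often the phenomenon of \cite{BIF} can occur.

\begin{cor}
For $G\in\mathcal G$ and $g\in[G,G]$, each of the sets
$$\{n\mid\cl(g^{n+1})<\cl(g^n)\}\quad\text{and}\quad\{n\mid\cl(g^n)=n\cdot\scl(g)+\tfrac12\}$$
is the union of a finite set and finitely many arithmetic progressions.
\end{cor}
\begin{proof}
For large $n$, both conditions depend only on $n$ modulo $P$.
\end{proof}

When $g$ has infinite order, the second set consists of the degrees in which a surface with connected boundary realizes $\scl(g)$.

\begin{proof}[Proof of Theorem \ref{several}]
Let $\Delta$ be a path with edges labeled $f_0,\dots,f_k$, with a loop labeled $g_i$ attached at the $i$-th interior vertex. Let $F$ be the function in the statement. By Theorem \ref{semilinear}, the set $W=\{(n,h)\in\N^k\times\N\mid h\ge F(n)\}$ is semilinear. Hence so are the set where $F=\infty$, which is the complement of the projection of $W$, and the graph of the finite part of $F$, which is $W\setminus(W+(0,1))$.

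Consider a linear subset of this graph. The rational span of its periods does not contain $(0,1)$. Otherwise a multiple of $(0,1)$ would be a difference of two non-negative integer combinations of periods, and the graph would have two points over the same $n$. So on this subset $h$ is an affine function of $n$ with rational coefficients. The projections of these subsets, together with the set where $F=\infty$, cover $\N^k$.
\end{proof}

\section{Nilpotent Factors}\label{nilp}
Chen's rationality theorem applies to free products of nilpotent groups, since scl vanishes on amenable groups. Periodicity does not extend to them.

\begin{prop}
There are a finitely generated $2$-step nilpotent group $H$ and an element $\zeta\in[H,H]$ such that $\cl(\zeta^n)$ is bounded but not eventually periodic, both in $H$ and in $H*\Z$.
\end{prop}
\begin{proof}
Since $H$ is a retract of $H*\Z$, it suffices to work in $H$. Identify the commutator subgroup of the free $2$-step nilpotent group of rank four with $\Lambda^2\Z^4$, and write $e_{ij}=e_i\wedge e_j$. Let $H$ be the quotient by the central elements $5e_{12}-3e_{24}$ and $e_{34}$, and let $\zeta$ be the image of $2e_{12}+e_{13}-e_{24}$. The lifts of $\zeta^n$ are the bivectors
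$$(5a+2n)e_{12}+ne_{13}-(3a+n)e_{24}+be_{34}\qquad(a,b\in\Z).$$
In particular $\zeta$ has infinite order.

By the normal form for integral alternating forms, every element of $\Lambda^2\Z^4$ is a sum of two elements of the form $\xi\wedge\eta$, and one suffices exactly when the Pfaffian vanishes. The Pfaffian of the bivector above is $(5a+2n)b+n(3a+n)$. Five times this number equals $(5a+2n)(5b+3n)-n^2$. Hence for $n\ge1$ we have $\cl(\zeta^n)=1$ if
$$n^2=dd'\quad\text{for some integers}\quad d\equiv2n,\quad d'\equiv3n\pmod5,$$
and $\cl(\zeta^n)=2$ otherwise.

If $n$ is a power of a prime $p\equiv1\pmod5$, then every divisor of $n^2$ is $\pm1$ modulo $5$, so $\cl(\zeta^n)=2$. If $n>1$ is a power of a prime $q\equiv2\pmod5$, then $d=nq$ and $d'=n/q$ show that $\cl(\zeta^n)=1$. Given $P$, Dirichlet's theorem provides such primes $p$ and $q$ not dividing $P$. Each has arbitrarily large powers congruent to $1$ modulo $P$. So $P$ is not an eventual period.
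\end{proof}

\end{document}
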